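\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\DeclareMathOperator{\cl}{span}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\te}{\tilde{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Linked Bases for SMP Matrices and the Jacobi Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Eichinger, Puchhammer and Yuditskii which describes the Jacobi flow on SMP (Strong Moment Problem) matrices. One step of the flow is written as a relation between two orthonormal bases, and this relation is symmetric under reversal of the index.
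\end{abstract}

Eichinger, Puchhammer and Yuditskii \cite{EPY} attached a Jacobi matrix $\cF A$ to every SMP matrix $A$. They showed that the shift of $\cF A$ is produced by an explicit block diagonal change of basis for $A$; see also \cite{EPY2}. Their proof has several separate stages. Cyclicity is checked case by case, using the formulas for the entries of $A^{-1}$ from \cite{EnPY}. The map $\cF$ is built from resolvent functions and the spectral theorem. The change of basis is inverted by means of a uniqueness lemma and the involution $A\mapsto-S^{-1}A^{-1}S$. Finally, a three-term recurrence is computed. The theory was later extended to GMP matrices \cite{EY,Y}, see also \cite[Section 6]{ELY}, where $\cF$ is again defined through resolvent functions.

Here these stages are all read off from one symmetric definition, Definition \ref{def:link}. The symmetry shows at once that the flow preserves the SMP class and is bijective, and it turns the left half of the three-term recurrence into the mirror image of the right half. Cyclicity comes from a single commutator identity. We need no case distinctions, no formulas for $A^{-1}$ and no spectral theory.

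The change of basis, and the idea of obtaining the Jacobi basis by iterating it, belong to \cite{EPY}. The orthogonality relation in the proof of Lemma \ref{lem:link} is equivalent to one of the identities in \cite[Theorem 3.2.2]{EnPY}; we prove it again. A close relative of this change of basis is known in numerical linear algebra as pole swapping \cite{CMV}.

\section{SMP Matrices and Linked Bases}

\subsection{Definitions and statement of the theorem}

All matrices below are real, so we work in real Hilbert spaces; the statements pass to complex $\ell^2$ by complexification. A \emph{basis} is an orthonormal basis indexed by $\Z$, and spans are closed. We write $u\otimes v=\langle\cdot,v\rangle u$. For the standard basis $e=\{e_n\}$ of $\ell^2=\ell^2(\Z)$ we put $Se_n=e_{n+1}$ and $Re_n=e_{-n}$.

\begin{definition}[\cite{EnPY}]\label{def:smp}
A bounded self-adjoint operator $A$ on $\ell^2$ with bounded inverse is an \emph{SMP matrix} if $A$ and $A^{-1}$ are five-diagonal and their outer entries
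\[
r_n=\langle Ae_{n-2},e_n\rangle,\qquad \rho_n=\langle A^{-1}e_{n-2},e_n\rangle
\]
satisfy, for some $\eta>0$ and all $m\in\Z$,
\[
r_{2m}=\rho_{2m+1}=0,\qquad r_{2m+1}\ge\eta,\qquad -\rho_{2m}\ge\eta .
\]
The other entries of $A$ are $p_n=\langle Ae_{n-1},e_n\rangle$ and $q_n=\langle Ae_n,e_n\rangle$.
\end{definition}

Let $\cU(A)$ be the unitary operator which acts on each plane $\cl\{e_{2m},e_{2m+1}\}$ by the matrix
\[
U_m(A)=\frac1{\sqrt{p_{2m}^2+r_{2m+1}^2}}
\begin{bmatrix}p_{2m}&r_{2m+1}\\ r_{2m+1}&-p_{2m}\end{bmatrix},
\]
and set
\[
j(A)=S^{-1}\cU(A)^*A\,\cU(A)S,\qquad
\te_0=\frac{p_0e_0+r_1e_1}{\sqrt{p_0^2+r_1^2}}.
\]
A Jacobi matrix is a bounded operator $Je_k=a_ke_{k-1}+b_ke_k+a_{k+1}e_{k+1}$ with $a_k>0$. The following statement contains the main theorem of \cite[Section 2.2]{EPY} together with the results of \cite[Section 2.1]{EPY} which give it its meaning.

\begin{theorem}\label{thm:main}
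\begin{itemize}
\item[(i)] The map $j$ is a bijection of the SMP class onto itself, and $j^{-1}(A)=R\,j(RAR)\,R$.
\item[(ii)] For every SMP matrix $A$ the vectors $e_{-1},\te_0$ span a cyclic subspace. There is exactly one Jacobi matrix $J=\cF A$ for which some unitary $W$ satisfies
\[
WA=JW,\qquad We_{-1}=e_{-1},\qquad W\te_0=e_0 .
\]
In terms of the entries of $A^{(k)}=j^{\circ k}(A)$, $k\in\Z$, its coefficients are
\begin{equation}\label{eq:coef}
a_k=\sqrt{(p_0^{(k)})^2+(r_1^{(k)})^2},\qquad b_{k-1}=q_{-1}^{(k)} .
\end{equation}
\item[(iii)] $\cF(j(A))=S^{-1}(\cF A)S$ for every SMP matrix $A$.
\end{itemize}
\end{theorem}

The \emph{Jacobi flow} is defined in \cite{EPY} by the relation $\cF(\cJ A)=S^{-1}(\cF A)S$. Thus the theorem says that $\cJ=j$. This relation leaves a choice of sign, which is described in Section \ref{sec:sign}.

\subsection{Linked bases}

Fix a bounded self-adjoint operator $A$ with bounded inverse. We call $f=\{f_n\}$ an \emph{SMP basis} if the matrix of $A$ in this basis is an SMP matrix. Put $\check f_n=f_{-n}$. Since $n\mapsto-n$ preserves parity, $f$ is an SMP basis if and only if $\check f$ is.

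\begin{definition}\label{def:link}
Two bases form a \emph{link} $f\to g$ if there are numbers $s_m,\alpha_m,\gamma_m$, $m\in\Z$, bounded below by a positive constant, such that the following holds for all $m$.
\begin{itemize}
\item[(a)] The pairs $\{f_{2m},f_{2m+1}\}$ and $\{g_{2m-1},g_{2m}\}$ span the same plane $E_m$, and
\[
\langle f_{2m},g_{2m}\rangle=\langle f_{2m+1},g_{2m-1}\rangle=s_m .
\]
\item[(b)] $A$ and $A^{-1}$ are block tridiagonal with respect to $\bigoplus_l E_l$, and their blocks acting from $E_{m-1}$ to $E_m$ are, respectively,
\[
\alpha_m\,g_{2m-1}\otimes f_{2m-1}\qquad\text{and}\qquad-\gamma_m\,f_{2m}\otimes g_{2m-2}.
\]
\end{itemize}
\end{definition}

The blocks acting from $E_m$ to $E_{m-1}$ are the adjoints
\begin{equation}\label{eq:adj}
\alpha_m\,f_{2m-1}\otimes g_{2m-1}\qquad\text{and}\qquad-\gamma_m\,g_{2m-2}\otimes f_{2m}.
\end{equation}
So the definition is unchanged if we interchange the two bases and reverse the index:
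\begin{equation}\label{eq:sym}
f\to g\quad\Longleftrightarrow\quad\check g\to\check f .
\end{equation}
The link on the right has the planes $E_{-m}$ and the numbers $s_{-m},\alpha_{1-m},\gamma_{1-m}$.

\begin{lemma}\label{lem:link}
A basis $f$ is an SMP basis if and only if $f\to g$ for some $g$. This $g$ is unique. In terms of the entries of $A$ in the basis $f$, we have $\alpha_m=\sqrt{p_{2m}^2+r_{2m+1}^2}$ and
\begin{equation}\label{eq:g}
g_{2m-1}=\frac{p_{2m}f_{2m}+r_{2m+1}f_{2m+1}}{\alpha_m},\qquad
g_{2m}=\frac{r_{2m+1}f_{2m}-p_{2m}f_{2m+1}}{\alpha_m}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f\to g$. In (b), the block of $A$ annihilates $f_{2m-2}$, and the range of the block of $A^{-1}$ is orthogonal to $f_{2m+1}$. Hence both operators are five-diagonal in the basis $f$, with
\[
r_{2m}=\rho_{2m+1}=0,\qquad r_{2m+1}=\alpha_ms_m,\qquad\rho_{2m}=-\gamma_ms_{m-1}.
\]
Thus $f$ is an SMP basis. Moreover, $\alpha_mg_{2m-1}$ is the component of $Af_{2m-1}$ in $E_m$, and $g_{2m}$ is the unit vector in $E_m$ which is orthogonal to $g_{2m-1}$ and has $\langle f_{2m},g_{2m}\rangle>0$. This forces \eqref{eq:g}.

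Conversely, let $f$ be an SMP basis and define $g$ by \eqref{eq:g}. Then $\alpha_m\ge\eta$, and (a) holds with $s_m=r_{2m+1}/\alpha_m\ge\eta/\|A\|$. By Definition \ref{def:smp}, $A$ and $A^{-1}$ are block tridiagonal, and their blocks from $E_{m-1}$ to $E_m$ have the form
\[
\alpha_m\,g_{2m-1}\otimes f_{2m-1}\qquad\text{and}\qquad f_{2m}\otimes z_{m-1},\quad z_{m-1}\in E_{m-1}.
\]
The block of $A^{-1}A=I$ from $E_{m-1}$ to $E_{m+1}$ is therefore
\[
0=\alpha_m\langle g_{2m-1},z_m\rangle\,f_{2m+2}\otimes f_{2m-1}.
\]
So $z_m$ is orthogonal to $g_{2m-1}$, that is, $z_m=-\gamma_{m+1}g_{2m}$ for some number $\gamma_{m+1}$. Finally, $\gamma_{m+1}s_m=-\rho_{2m+2}\ge\eta$ and $s_m\le1$ give $\gamma_{m+1}\ge\eta$.
\end{proof}

\begin{corollary}\label{cor:orbit}
Every SMP basis $f$ belongs to a unique chain of links
\[
\cdots\to f^{(-1)}\to f^{(0)}=f\to f^{(1)}\to\cdots,
\]
and all members of this chain are SMP bases.
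\end{corollary}

\begin{proof}
By \eqref{eq:sym} and Lemma \ref{lem:link}, both ends of a link are SMP bases. An SMP basis $f$ has exactly one successor. So does $\check f$, which by \eqref{eq:sym} means that $f$ has exactly one predecessor.
\end{proof}

\begin{lemma}\label{lem:cyc}
Let $f\to g$. If a closed $A$-invariant subspace $K$ contains $f_{2m-1}$ and $g_{2m-1}$, then it contains $E_{m-1}$ and $E_m$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $\bigoplus_{l\ge m}E_l$. By (b) and \eqref{eq:adj}, the commutator $[P,A]$ has the range $\cl\{f_{2m-1},g_{2m-1}\}$, and $[P,A^{-1}]$ has the range $\cl\{f_{2m},g_{2m-2}\}$. Since $[P,A^{-1}]=-A^{-1}[P,A]A^{-1}$, we get
\[
\cl\{f_{2m},g_{2m-2}\}=A^{-1}\cl\{f_{2m-1},g_{2m-1}\}.
\]
As $A$ is self-adjoint, the projection onto $K$ commutes with $A$, hence with $A^{-1}$. Thus $f_{2m},g_{2m-2}\in K$. Because $s_m$ and $s_{m-1}$ are nonzero,
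\begin{equation}\label{eq:planes}
E_m=\cl\{f_{2m},g_{2m-1}\},\qquad E_{m-1}=\cl\{f_{2m-1},g_{2m-2}\},
\end{equation}
and the claim follows.
\end{proof}

\section{The Jacobi Flow}

\subsection{Proof of the theorem}

We will use the usual Gram--Schmidt observation on band matrices.

\begin{remark}\label{rem:gs}
Let a self-adjoint operator $T$ be $(2d+1)$-diagonal in a basis $f$, with positive outer diagonals. Then $f_{n+d}$ is the normalized component of $Tf_n$ orthogonal to $f_{n-d},\dots,f_{n+d-1}$, and similarly for $f_{n-d}$. So any $2d$ consecutive vectors of $f$ span a cyclic subspace and determine $f$ among all such bases. This holds over the complex numbers as well.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) Let $A$ be an SMP matrix and $e\to g$. Formula \eqref{eq:g} reads $g_n=\cU(A)Se_n$, so $j(A)$ is the matrix of $A$ in the basis $g$. It is an SMP matrix by Corollary \ref{cor:orbit}. In the same way, along any link the matrix of $A$ changes by $j$. For the link $\check g\to\check e$ this gives
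\[
j\bigl(R\,j(A)\,R\bigr)=RAR .
\]
Hence $A\mapsto R\,j(A)\,R$ is an involution of the SMP class. So is $A\mapsto RAR$, and $j$ is the composition of the two. This proves (i).

(ii) Let $\{f^{(k)}\}$ be the chain with $f^{(0)}=e$. The matrix of $A$ in the basis $f^{(k)}$ is $A^{(k)}$. Put
\[
\te_{k-1}=f^{(k)}_{-1},\qquad k\in\Z .
\]
Then $\te_{-1}=e_{-1}$, and $\te_0$ is the vector defined earlier. We show that $\{\te_k\}$ is a basis in which $A$ is the Jacobi matrix with the coefficients \eqref{eq:coef}.

\emph{Recurrence.} Denote $f^{(k-1)}\to f^{(k)}\to f^{(k+1)}$ by $f\to g\to h$. The vector $Ag_{-1}$ is a combination of $g_{-3},\dots,g_1$. By (b) for $g\to h$, its component in $\cl\{g_0,g_1\}$ is $a_kh_{-1}$. By \eqref{eq:adj} for $f\to g$, its component in $\cl\{g_{-3},g_{-2}\}$ is $a_{k-1}f_{-1}$. Therefore,
\begin{equation}\label{eq:rec}
A\te_{k-1}=a_{k-1}\te_{k-2}+b_{k-1}\te_{k-1}+a_k\te_k .
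\end{equation}

\emph{Orthogonality.} Let $L_k=\cl\{f^{(k)}_n:n\ge-1\}$. By (a), $L_{k+1}=\cl\{f_n^{(k)}:n\ge0\}$, that is,
\begin{equation}\label{eq:flag}
L_k=\cl\{\te_{k-1}\}\oplus L_{k+1}.
\end{equation}
Hence the unit vectors $\te_k$ are pairwise orthogonal.

\emph{Completeness.} By \eqref{eq:rec}, the space $K=\cl\{\te_k:k\in\Z\}$ is $A$-invariant. Suppose that, for some $m$, it contains $f^{(k)}_{2m-1}$ for all $k$; this is true for $m=0$. By Lemma \ref{lem:cyc}, $K$ contains the planes $E_{m-1}$ and $E_m$ of every link $f^{(k)}\to f^{(k+1)}$. In particular, it contains $f^{(k+1)}_{2m-3}$ and $f^{(k)}_{2m+1}$ for all $k$, so the assumption passes from $m$ to $m\pm1$. Thus $K$ contains all the planes, and $K=\ell^2$.

Now $W\te_k=e_k$ defines the required unitary operator. Cyclicity and the uniqueness of $J$ follow from Remark \ref{rem:gs} with $d=1$.

(iii) Replacing $A$ by $j(A)$ replaces $k$ by $k+1$ in \eqref{eq:coef}.
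\end{proof}

\begin{remark}
We have $f_n^{(k)}=W_ke_n$, where $W_0=I$ and $W_{k+1}=W_k\,\cU(A^{(k)})S$ for $k\in\Z$. The identity $\te_{k-1}=W_ke_{-1}$ is the product formula for the Jacobi basis given in \cite[Section 2.2]{EPY}.
\end{remark}

\subsection{The choice of sign}\label{sec:sign}

The proof is complete, and the remaining two subsections are complements. The first one determines how far the relation $\cF(\cJ A)=S^{-1}(\cF A)S$ fixes $\cJ$. Let $De_n=(-1)^{n+1}e_n$. The matrix $DAD$ is obtained from $A$ by changing the sign of every $p_n$. In the periodic case these two matrices are identified in \cite[Section 1.2]{EPY}.

\begin{proposition}
For SMP matrices $A$ and $A'$ we have $\cF A'=\cF A$ if and only if $A'=A$ or $A'=DAD$. Consequently, the only possible values of $\cJ A$ are $j(A)$ and $Dj(A)D$.
\end{proposition}

\begin{proof}
The operator $D$ fixes $e_{-1}$ and maps the vector $\te_0$ of $A$ to that of $DAD$. Hence $\cF(DAD)=\cF A$.

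Conversely, let $\cF A'=\cF A$. Then $A'$ is the matrix of $A$ in an SMP basis $f$ which generates the same Jacobi basis $\{\te_k\}$ as $e$. Let $e\to g$ and $f\to h$, so that $f_{-1}=e_{-1}$ and $h_{-1}=g_{-1}$. By \eqref{eq:flag} and completeness, the families $\{e_n\}_{n\ge0}$ and $\{f_n\}_{n\ge0}$ both span $\cl\{\te_k:k\ge0\}$. Let $P$ be the projection onto this space. By (b), $-PA^{-1}(I-P)$ is a positive multiple of $e_0\otimes g_{-2}$, and also of $f_0\otimes h_{-2}$. Thus $(f_0,h_{-2})=\pm(e_0,g_{-2})$.

Changing the signs of all even vectors of $f$ and $h$ preserves the link and replaces $A'$ by $DA'D$, so we may assume that the sign is $+$. By \eqref{eq:planes} the two links have the same planes $E_{-1}$ and $E_0$, and the positivity of $s_{-1}$ and $s_0$ gives $f_n=e_n$ for $-2\le n\le1$. In every SMP basis, $A-A^{-1}$ is five-diagonal with positive outer diagonals. So $f=e$ by Remark \ref{rem:gs} with $d=2$.
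\end{proof}

\subsection{The Killip-Simon functional}

We close with the Main Lemma of \cite[Section 2.3]{EPY}. The trace argument is the one used there, with a determinant in place of the computation of the new entries.

Let $V(z)=\mathfrak az+\mathfrak b-1/z$, where $\mathfrak a>0$ and $\mathfrak b\in\mathbb R$. For an SMP matrix $A$, the matrix $V(A)$ is five-diagonal with the outer entries $v_n=\mathfrak ar_n-\rho_n>0$. The half-axis functional of \cite{EPY} is
\[
H_+(A)=\sum_{n\ge0}\delta_n(A),\qquad
\delta_n(A)=\frac12\Bigl\{\|V(A)e_n\|^2-2-\log(v_nv_{n+2})^2\Bigr\}.
\]
Every term is nonnegative, since $\|V(A)e_n\|^2\ge v_n^2+v_{n+2}^2$. The sum may be infinite.

\begin{lemma}
For every SMP matrix $A$,
\[
H_+(A)=H_+(j(A))+\delta_{-1}(j(A)).
\]
\end{lemma}

\begin{proof}
Let $e\to g$, and let $d_m$ be the modulus of the determinant of the block of $V(A)$ from $E_{m-1}$ to $E_m$. This block is triangular in both bases. Hence $d_m=v_{2m}v_{2m+1}=v'_{2m-1}v'_{2m}$, where the prime refers to $j(A)$. Therefore $\delta_{2m}(A)+\delta_{2m+1}(A)$ and $\delta_{2m-1}(j(A))+\delta_{2m}(j(A))$ are both equal to
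\[
\frac12\Bigl\{\|V(A)|_{E_m}\|_{\mathrm{HS}}^2-4-\log(d_md_{m+1})^2\Bigr\},
\]
where $\|\cdot\|_{\mathrm{HS}}$ is the Hilbert--Schmidt norm. Summing over $m\ge0$ gives the claim.
\end{proof}

\end{document}
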